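# Exact hydrodynamic force correlations in confined, heat-conducting fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the correlations of the thermal forces that a compressible, viscous, heat-conducting fluid exerts on rigid no-slip walls of arbitrary shape. We use linearized Landau-Lifshitz hydrodynamics with no microscopic cutoff. The equal-time correlation of the forces on two separated parts of the boundary is exactly $-k_BT\,B\,\Phi_1\Phi_2/V$ at every separation. Here $V$ is the fluid volume, $\Phi_i$ are projected areas, and $B$ is the isothermal or adiabatic bulk modulus, depending on the walls. The correlation keeps this value until sound has crossed the gap, up to a correction that we bound with the optimal exponential rate. The equal-time "secondary Casimir effect" is therefore a consequence of conservation laws, and it vanishes for immersed bodies. A much stronger correlation appears when sound arrives. It decays as $L^{-1/2}$ for plates at distance $L$, and as $R^{-2}$ for two bodies of any shape at distance $R$. We find the amplitude and profile of both pulses. For isothermal plates, heat conduction makes the zero-frequency correlation grow linearly with $L$.

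## I. INTRODUCTION

Boundaries that restrict the fluctuations of a medium experience forces as a result. The electromagnetic Casimir force is the best-known case, and thermal counterparts occur in critical mixtures, liquid crystals and fluids out of equilibrium [1,2]. These forces are themselves random, and their correlations carry information that is missing from their averages [3].

Whether the hydrodynamic fluctuations of an ordinary equilibrium fluid produce such a force was examined by Jones [4] and by Chan and White [5]. Monahan, Naji, Horgan, Lu and Podgornik [6] turned from the mean force, which is zero in the linearized theory, to its correlators. They considered two plates of area $A$ at distance $L$, neglected heat transfer, and obtained frequency integrals with a microscopic cutoff. At large $L$ their equal-time cross-plate correlator tends to $-k_BT\rho_0c_0^2A/L$, where $\rho_0$ is the density and $c_0$ the adiabatic speed of sound. They called this a secondary Casimir effect, and left heat transfer and finite bodies as open problems.

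The related calculations known to us also treat special geometries without heat conduction. Mohammadi-Arzanagh *et al.* [7] studied a film driven by a randomly forced plate, and Nakano and Sasa [8] obtained the correlators of tangential wall forces in a slab. Tatsumi and Yamamoto [9] simulated the interaction of two spheres in a compressible fluid. Jung and Schmid [10] approximated the memory kernel of two spheres by the method of reflections, and showed that it contains a sound pulse.

In this paper, we include heat transfer, allow any geometry, and remove the cutoff. Our central result is a bound on the cross-correlator that holds in every container and has the best possible exponent. It replaces the limiting law of Ref. [6] by an identity valid at all separations, and extends that identity to times up to the arrival of sound. We then calculate the correlation at the arrival time, both for plates and for two arbitrary bodies. We also show that a term omitted in Ref. [6] changes the time-dependent correlators given there.

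Several ingredients are established. The relation between random forces and memory kernels goes back to Refs. [11–13], and ensemble corrections of order $1/V$ to Lebowitz, Percus and Verlet [14]. The use of exponential weights is due to Gaffney and Davies [15], who applied it to heat kernels. Pointwise bounds on diffusing sound waves in an unbounded fluid appear in Ref. [16]. The observation behind our bound is that the hydrodynamic matrix is symmetric at imaginary wavenumber. The weight method then loses nothing in the exponent, whatever the shape of the walls.

Section II sets up the model, and Sec. III gives the general correlator and the bound. Sections IV and V contain the equal-time and time-dependent results, and Sec. VI concludes. The derivations are in the Appendices.

## II. FORMALISM

### A. Linearized stochastic hydrodynamics with heat transfer

The fluid fills a connected region of volume $V\le\infty$ with smooth, rigid, no-slip walls. Each wall is either isothermal or insulating. A slab is taken to be laterally periodic, with area $A$.

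Let $c_T$ be the isothermal speed of sound, $c_v$ the specific heat, $\alpha$ the thermal expansion coefficient and $\kappa>0$ the thermal conductivity. The shear and bulk viscosities are $\eta>0$ and $\zeta\ge0$. We define

$$\beta=\alpha c_T^2\sqrt{T/c_v},\qquad D=\frac{\kappa}{\rho_0c_v},\qquad \nu=\frac{\eta}{\rho_0},\qquad \nu_L=\frac{4\eta/3+\zeta}{\rho_0},$$

so that $c_0^2=c_T^2+\beta^2$. We rescale the density and temperature fluctuations as $r=c_T\rho^{(1)}/\rho_0$ and $\theta=\sqrt{c_v/T}\,T^{(1)}$. The field $X=(r,\mathbf v,\theta)$ obeys [17]

$$\partial_tr=-c_T\nabla\cdot\mathbf v,\qquad \rho_0\partial_t\mathbf v=\nabla\cdot\boldsymbol\sigma,\qquad \partial_t\theta=-\beta\nabla\cdot\mathbf v+D\nabla^2\theta-\rho_0^{-1}\nabla\cdot\mathbf Q. \tag{1}$$

The fluctuating stress is

$$\boldsymbol\sigma=-p\mathbf 1+\boldsymbol\Sigma[\mathbf v]+\mathbf S,\qquad p=\rho_0(c_Tr+\beta\theta), \tag{2}$$

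with $\Sigma_{kl}=\eta(\nabla_kv_l+\nabla_lv_k)+(\zeta-2\eta/3)\delta_{kl}\nabla\cdot\mathbf v$. Here $\mathbf S$ is the random stress and $\mathbf Q$ the rescaled random heat flux. We write the noiseless part of Eq. (1) as $\partial_tX=\mathcal LX$. The model of Ref. [6] is the case $\beta=0$, $c_T=c_0$, in which $\theta$ decouples.

We use the bilinear scalar product and dissipation form

$$(X,X')=\rho_0\!\int(rr'+\mathbf v\cdot\mathbf v'+\theta\theta'),\qquad \mathcal E(X,X')=\int\big(\boldsymbol\Sigma[\mathbf v]:\nabla\mathbf v'+\rho_0D\nabla\theta\cdot\nabla\theta'\big), \tag{3}$$

and set $\|X\|^2=(X,\bar X)$. The Landau-Lifshitz noise correlators state that $\xi_t(X')=\int(\mathbf Q\cdot\nabla\theta'-\mathbf S:\nabla\mathbf v')$ is a centered Gaussian process with

$$\langle\xi_t(X')\,\xi_{t'}(X'')\rangle=2k_BT\,\mathcal E(X',X'')\,\delta(t-t'). \tag{4}$$

For finite $V$, the integral of $r$ is conserved. If all walls are insulating, so is the integral of $\theta$. Let $\Pi$ be the orthogonal projection on the corresponding uniform fields, with $\Pi=0$ for $V=\infty$. In a closed system these quantities do not fluctuate, so the equilibrium state is Gaussian with covariance $k_BT(1-\Pi)$. The associated bulk modulus is

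$$B=\begin{cases}\rho_0c_T^2&\text{if some wall is isothermal},\\ \rho_0c_0^2&\text{if all walls are insulating}.\end{cases} \tag{5}$$

### B. Forces on the walls

Let $\mathbf n$ point out of the fluid. For a smooth, compactly supported vector field $\mathbf w_i$ on the walls, we define

$$F_i=-\oint\mathbf w_i\cdot\boldsymbol\sigma\cdot\mathbf n\,dA,\qquad \Phi_i=\oint\mathbf w_i\cdot\mathbf n\,dA. \tag{6}$$

Taking $\mathbf w_i=\mathbf n$ on a plate gives the outward normal force, with $\Phi_i=A$. Taking a rigid motion of an immersed body gives a force or torque component, with $\Phi_i=0$. In all cases $\langle F_i\rangle=0$, by linearity.

Let $X'$ be a test field with $\mathbf v'=\mathbf w_i$ on the walls and $\theta'=0$ on the isothermal walls. Integrating Eq. (1) against $X'$ gives

$$-F_i=(\partial_tX,X')+\mathsf a(X,X')-\xi_t(X'), \tag{7}$$

where

$$\mathsf a(X,X')=\mathcal E(X,X')+\int(p'\,\nabla\cdot\mathbf v-p\,\nabla\cdot\mathbf v'). \tag{8}$$

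Equation (7) defines the force without evaluating white noise on a surface.

We call $X'$ *admissible* if $r'\in L^2$, $\mathbf v',\theta'\in H^1$, $\mathbf v'=0$ on all walls, and $\theta'=0$ on the isothermal ones. For admissible $X'$ the right side of Eq. (7) vanishes. We denote by $\mathcal A$ the operator $\mathcal L$ with these homogeneous boundary conditions.

## III. TWO-POINT CORRELATIONS OF THE FORCE

### A. Memory kernel

Suppose the noise is absent and the walls are given the velocity $u(t)\mathbf w_j$. The response

$$F_i(t)=-\int dt'\,K_{ij}(t-t')\,u(t') \tag{9}$$

defines the causal kernel $K_{ij}$. Its Laplace transform is the impedance $Z_{ij}(s)$. In Appendix A we show that $K_{ij}=K_{ji}$ and that, as a distribution in time,

$$\mathcal C_{ij}(t)\equiv\langle F_i(t)F_j(0)\rangle=k_BT\left[K_{ij}(t)+K_{ij}(-t)-\frac{B\,\Phi_i\Phi_j}{V}\right]. \tag{10}$$

This is the fluctuation-dissipation relation [11–13], with the conserved quantities held fixed. For $\omega\neq0$ the spectral density is $\widetilde{\mathcal C}_{ij}(\omega)=2k_BT\,\mathrm{Re}\,Z_{ij}(-i\omega)$.

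### B. The sound cone

On longitudinal fields proportional to $e^{-qz}$, the operator $\mathcal L$ acts as the symmetric matrix

$$M(q)=\begin{pmatrix}0&c_Tq&0\\ c_Tq&\nu_Lq^2&\beta q\\ 0&\beta q&Dq^2\end{pmatrix}. \tag{11}$$

Let $\Lambda(q)$ be its largest eigenvalue. It increases with $q\ge0$, because the entries are nonnegative and increasing once the sign of $\theta$ is suitably chosen. The part of $M$ linear in $q$ has top eigenvalue $c_0q$, with eigenvector $(c_T,c_0,\beta)$. Hence

$$\nu_Lq^2\le\Lambda(q)\le c_0q+D_*q^2,\qquad \Lambda(q)=c_0q+\Gamma q^2+O(q^3). \tag{12}$$

Here $D_*=\max(\nu_L,D)$, and $\Gamma=\tfrac12(\nu_L+D\beta^2/c_0^2)$ is the sound attenuation constant. When $\beta=0$ we may drop $\theta$ and put $D=0$ in Eqs. (11) and (12).

Now let $\mathbf w_1$ and $\mathbf w_2$ be supported on separated parts of the boundary. Extend each one smoothly into a thin layer of fluid as $\mathbf W_i$, and set $Y_i=(0,\mathbf W_i,0)$. Let $d>0$ be the distance between the two layers, measured along paths in the fluid.

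Appendix B shows that, **for every geometry, every $t\ne0$ and every $q\ge0$,**

$$\left|\mathcal C_{12}(t)+\frac{k_BT\,B\,\Phi_1\Phi_2}{V}\right|\le 2e\,k_BT\,N_1N_2\,\exp\big[\Lambda(q)|t|-qd\big], \tag{13}$$

where

$$N_i=\|\mathcal LY_i\|+\left(\frac2{|t|}+\Lambda(q)+m^2\right)\|Y_i\|,\qquad m=\frac{c_0}{\sqrt{\nu_L}}+q\sqrt{D_*}. \tag{14}$$

There is no singular term at $t=0$. The prefactors $N_i$ depend only on the two layers, and not on the rest of the container.

For $c_0|t|<d$, the choice $q=(d-c_0|t|)/(2D_*|t|)$ bounds the exponential in Eq. (13) by

$$\exp\left[-\frac{(d-c_0|t|)^2}{4D_*|t|}\right]. \tag{15}$$

The exponent in Eq. (13) is optimal. For parallel plates, $\Lambda(q)$ cannot be replaced by a smaller number at any $q>0$ (Appendix C3).

## IV. RESULTS FOR EQUAL-TIME FORCE CORRELATORS

### A. Arbitrary geometry

With the choice of $q$ above, $N_i=O(t^{-2})$ as $t\to0$, while expression (15) vanishes faster than any power of $t$. Therefore

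$$\boxed{\;\mathcal C_{12}(0)=-\frac{k_BT\,B\,\Phi_1\Phi_2}{V}\;} \tag{16}$$

for all separations and all values of the transport coefficients. The correlator stays on this plateau for $|t|<d/c_0$, up to the error (15). Equation (16) thus does not require fine time resolution.

The distance between the two surfaces does not appear in Eq. (16). The whole correlation comes from the projection $\Pi$: at fixed total mass, an excess of fluid near one wall implies a deficit elsewhere. It has the form of the Lebowitz-Percus-Verlet correction [14], and in linearized hydrodynamics there is nothing to add to it.

It follows that the equal-time correlation vanishes for an infinite fluid volume. It also vanishes if either force is the total force or torque on an immersed body. In particular, it is zero for two spheres and for two finite plates in a bath.

### B. Parallel plates

For a closed slab, $\Phi_i=A$ and $V=AL$, so that

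$$\mathcal C_{12}(0)=-\frac{k_BT\,BA}{L}\qquad\text{for every }L. \tag{17}$$

The large-$L$ law of Ref. [6] is therefore exact at all separations for insulating plates. For isothermal plates it must be multiplied by $c_T^2/c_0^2$, however small the thermal conductivity.

The full correlators can also be found in closed form. Put $\mu=\nu_L+c_T^2/s$. Let $\lambda_1$ and $\lambda_2$ be the acoustic and thermal roots, with positive real parts, of

$$(s-\mu\lambda^2)(s-D\lambda^2)=\beta^2\lambda^2. \tag{18}$$

Define the weights

$$g_1=\frac{\mu\lambda_2^2-s}{\mu(\lambda_2^2-\lambda_1^2)},\qquad g_2=1-g_1. \tag{19}$$

With $\mathsf t_l=\tanh(\lambda_lL/2)$, Appendix C1 gives

$$Z_{11}\pm Z_{12}=\rho_0As\Big[\sum_lg_l\lambda_l\,\mathsf t_l^{\pm1}\Big]^{-1}\qquad\text{(isothermal plates)}, \tag{20}$$

$$Z_{11}\pm Z_{12}=\rho_0As\sum_lg_l\lambda_l^{-1}\,\mathsf t_l^{\mp1}\qquad\text{(insulating plates)}. \tag{21}$$

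At large $s$, $Z_{11}\simeq\rho_0A\sqrt{\nu_Ls}$, so the force variance on one plate diverges without a cutoff. The divergence is that of a single wall and does not depend on $L$. The part that depends on $L$ is finite and exact (Appendix C2):

$$\lim_{t\to0}\big[\mathcal C_{11}(t;L)-\mathcal C_{11}(t;\infty)\big]=-\frac{k_BT\,BA}{L}. \tag{22}$$

## V. RESULTS FOR TIME-DEPENDENT CORRELATORS

### A. Parallel plates

We begin with the zero-frequency limit. For isothermal plates, Eq. (20) gives

$$\widetilde{\mathcal C}_{12}(\omega\to0)=\widetilde{\mathcal C}_{11}(\omega\to0)=2k_BTA\left[\frac{4\eta/3+\zeta}{L}+\frac{T\alpha^2B^2L}{12\kappa}\right]. \tag{23}$$

The second term is absent for insulating plates. It is the noise associated with the thermal resistance of an acoustic cavity [18], and it *grows* with the separation. For water at room temperature, $4\eta/3+\zeta\approx4\times10^{-3}$ Pa s, $\kappa\approx0.6$ W/(m K) and $\alpha B\approx4.6\times10^5$ Pa/K. Heat conduction then dominates for $L\gtrsim20$ nm.

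The time-integrated correlation (23) is positive, although the equal-time correlation is negative. The cross-plate spectrum of Ref. [6] has the opposite sign at low frequency. Appendix C4 traces the difference to the correlation between $\mathbf S$ and the hydrodynamic fields.

We next consider times near the arrival of sound, and write

$$t=\frac{L}{c_0}+\tau\Delta,\qquad \Delta=\sqrt{\frac{2\Gamma L}{c_0^3}}. \tag{24}$$

As $L\to\infty$ with $\tau$ bounded, both types of plate give (Appendix D)

$$\mathcal C_{12}(t)=k_BT\rho_0c_0^2A\,\sqrt{\frac{c_0}{\pi\Gamma L}}\;\Big[e^{-\tau^2/2}+o(1)\Big]. \tag{25}$$

This positive pulse decays as $L^{-1/2}$. It exceeds the magnitude of the equal-time value by a factor of order $(c_0L/\pi\Gamma)^{1/2}$. For water, with $c_0\approx1.5\times10^3$ m/s and $\Gamma\approx2\times10^{-6}$ m²/s, the factor is about 50 at $L=10\ \mu$m.

### B. Two bodies of arbitrary shape

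Consider two fixed, smooth, isothermal bodies in an unbounded fluid, displaced from each other by $R\hat{\mathbf R}$. Let $F_j$ be the component of the force on body $j$ along the unit vector $\mathbf e_j$. Let $\boldsymbol\Xi_j$ be the steady Stokes resistance tensor of body $j$ alone.

Define $\tau$ and $\Delta$ by Eq. (24) with $R$ in place of $L$. As $R\to\infty$ with $\tau$ bounded, Appendix D gives

$$\mathcal C_{12}(t)=\frac{k_BT\,c_0}{8\pi\rho_0\Gamma R^2}\left[(\mathbf e_1\cdot\boldsymbol\Xi_1\hat{\mathbf R})(\mathbf e_2\cdot\boldsymbol\Xi_2\hat{\mathbf R})\,\frac{\tau e^{-\tau^2/2}}{\sqrt{2\pi}}+o(1)\right]. \tag{26}$$

The shapes enter only through $\boldsymbol\Xi_j$, and heat conduction only through $\Gamma$. The pulse changes sign at $t=R/c_0$. For spheres of radii $a_j$, we have $\boldsymbol\Xi_j=6\pi\eta a_j\mathbf 1$, and the leading correlation is purely along the line of centers. This is the far-field form of the pulse found for spheres in Ref. [10].

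Physically, the limit requires $\Delta$ to exceed the viscous time $a_j^2/\nu$ of each body. It is thus relevant to nanoparticles in water, and to larger bodies in very viscous liquids. Equations (13) and (16) carry no such restriction.

## VI. CONCLUSION AND DISCUSSION

We have extended the theory of hydrodynamic force correlations to heat-conducting fluids and to walls of any shape. Within the linearized equations, we have shown that:

1. The equal-time correlation between separated surfaces is exactly $-k_BTB\Phi_1\Phi_2/V$.
2. This value persists outside the sound cone, with an error whose optimal exponent is $\sup_q[qd-\Lambda(q)|t|]$.
3. When sound arrives, the correlation is of order $L^{-1/2}$ for plates and $R^{-2}$ for finite bodies, with universal profiles.
4. For isothermal plates, the zero-frequency correlation grows linearly with $L$.

These results bear on the two-sphere measurement proposed in Ref. [6]. For spheres held fixed, the theory predicts no equal-time force correlation at any distance. The signal should be sought at a delay near $R/c_0$.

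We have assumed rigid walls and frequency-independent transport coefficients. Molecular layering, critical correlations and nonlinear mode coupling lie outside the model. Elastic walls would change both the modulus in Eq. (16) and the amplitude in Eq. (25).

## APPENDIX A: DERIVATION OF THE FORCE CORRELATOR

Let $J(r,\mathbf v,\theta)=(-r,\mathbf v,-\theta)$. By Eq. (8), the form

$$\mathsf b_s(X,X')=s(X,JX')+\mathsf a(X,JX')$$

is symmetric. Let $X_j$ be the noiseless response to the wall velocity $\mathbf w_je^{st}$, with $\mathrm{Re}\,s>0$. Equation (7) gives $Z_{ij}=\mathsf b_s(X_j,X_i)$, which is symmetric in $i$ and $j$.

Let $Y_i$ be any fields that obey the same boundary conditions as $X_i$ and have square-integrable residuals $h_i=(s-\mathcal L)Y_i$. Then $Y_i-X_i=(s-\mathcal A)^{-1}h_i$ is admissible, and $\mathsf b_s(X_j,\cdot)$ vanishes on admissible fields. Expanding $\mathsf b_s(Y_i,Y_j)$ gives

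$$Z_{ij}=\mathsf b_s(Y_i,Y_j)-\big(Jh_i,(s-\mathcal A)^{-1}h_j\big). \tag{A1}$$

We now derive Eq. (10). Take smooth, compactly supported functions $u_i(t)$. Let $U_i(t)$ be the noiseless solution that starts from rest and has wall velocity $u_i(t)\mathbf w_i$. Choose $t_*$ later than the supports of the $u_i$, and let the noisy fluid be in equilibrium at time $-t_*$.

Insert $X'(t)=JU_i(-t)$ in Eq. (7) and integrate by parts over $t>-t_*$. The terms that contain $X(t)$ in the integrand combine into $-(\dot U_i,JX)-\mathsf a(U_i,JX)$. This vanishes because $JX$ is admissible. What remains is

$$\int dt\,u_i(-t)F_i(t)=\big(X(-t_*),JU_i(t_*)\big)+\int_{-\infty}^{t_*}dt\;\xi_{-t}\big(JU_i(t)\big). \tag{A2}$$

We obtain this identity first for smoothed noise and initial data. Its right side has a mean-square limit when the smoothing is removed, since $U_i$ has finite norm and finite integrated dissipation.

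The two terms on the right are independent. By Eq. (4), the covariance of the quantities (A2) for $i$ and $j$ is

$$k_BT\left[\big(U_i,(1-\Pi)U_j\big)_{t_*}+2\int_{-\infty}^{t_*}dt\;\mathcal E(U_i,U_j)\right]. \tag{A3}$$

Next, test the equation for $U_i$ with $U_j$, and add the same relation with $i$ and $j$ exchanged. The pressure terms cancel, leaving

$$\frac{d}{dt}(U_i,U_j)+2\mathcal E(U_i,U_j)=u_j\,(K_{ji}*u_i)+u_i\,(K_{ij}*u_j).$$

At time $t_*$ the field $U_i$ has $\int r=-c_T\Phi_i\int u_i\,dt$. If all walls are insulating, it also has $\int\theta=-\beta\Phi_i\int u_i\,dt$. Therefore

$$(U_i,\Pi U_j)_{t_*}=\frac{B\Phi_i\Phi_j}{V}\int u_i\,dt\int u_j\,dt.$$

Substituting the last two relations into Eq. (A3) gives Eq. (10), independently of $t_*$.

## APPENDIX B: DERIVATION OF THE SOUND-CONE BOUND

We use a standard result [19]. A densely defined, closed, sectorial form defines an operator $-\mathcal A$ such that $e^{z\mathcal A}$ is an analytic semigroup. If the numerical range of $\mathcal A$ lies in a closed convex set $\mathcal P$, then

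$$\|(s-\mathcal A)^{-1}\|\le\frac1{\mathrm{dist}(s,\mathcal P)},\qquad \|e^{z\mathcal A}\|\le\exp\Big[\sup_{w\in\mathcal P}\mathrm{Re}(zw)\Big] \tag{B1}$$

for $s\notin\mathcal P$ and $z$ in the sector of analyticity.

For velocities that vanish on the walls,

$$\int\boldsymbol\Sigma[\mathbf v]:\nabla\bar{\mathbf v}=\rho_0\int\big(\nu|\nabla\times\mathbf v|^2+\nu_L|\nabla\cdot\mathbf v|^2\big). \tag{B2}$$

Thus $\mathcal E(X,\bar X)+\|X\|^2$ is equivalent to the squared norm of the space of admissible fields. Together with Eq. (B4) below, this shows that $\mathsf a$ is closed and sectorial.

Let $\varphi$ be a bounded Lipschitz function with gradient $\mathbf q$, where $|\mathbf q|\le q$. Put $\mathcal A_\varphi=e^{\varphi}\mathcal Ae^{-\varphi}$. For admissible $X$ with $\|X\|=1$, define

$$w=-\mathsf a(e^{-\varphi}X,e^{\varphi}\bar X),\qquad E=\mathcal E(X,\bar X).$$

The weights replace $\nabla$ by $\nabla-\mathbf q$ in the first argument and by $\nabla+\mathbf q$ in the second. The resulting cross terms in $\mathcal E$ are purely imaginary. Resolving $\mathbf v$ along and across $\mathbf q$, we find

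$$\mathrm{Re}\,w=-E+\rho_0\!\int\!\Big\{|\mathbf q|^2\big(\nu|\mathbf v_\perp|^2+\nu_L|v_\parallel|^2+D|\theta|^2\big)+2|\mathbf q|\,\mathrm{Re}\big[(c_T\bar r+\beta\bar\theta)v_\parallel\big]\Big\}.$$

The integrand is the quadratic form of $M(|\mathbf q|)$ in $(r,v_\parallel,\theta)$, plus $\nu|\mathbf q|^2|\mathbf v_\perp|^2$. Since $\nu\le\nu_L$, Eq. (12) gives

$$\mathrm{Re}\,w\le\Lambda(q)-E. \tag{B3}$$

The imaginary part has two contributions. By the Cauchy-Schwarz inequality, the cross terms in $\mathcal E$ are at most $2q\sqrt{D_*E}$. The pressure term $2\,\mathrm{Im}\int\bar p\,\nabla\cdot\mathbf v$ is at most $2c_0\sqrt{E/\nu_L}$, by Eq. (B2). Hence

$$|\mathrm{Im}\,w|\le2m\sqrt E. \tag{B4}$$

The numerical range of $\mathcal A_\varphi$ therefore lies in the parabolic region

$$\mathcal P_q=\left\{w:\ \mathrm{Re}\,w\le\Lambda(q)-\frac{(\mathrm{Im}\,w)^2}{4m^2}\right\}. \tag{B5}$$

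The semigroup is then analytic in the right half-plane, and Eq. (B1) gives, for $t>0$,

$$\|e^{(t+it')\mathcal A_\varphi}\|\le\exp\big[\Lambda t+m^2t'^2/t\big].$$

Set $\omega_*=2/t+\Lambda+m^2$. On the circle of radius $1/\omega_*\le t/2$ about $t$, the exponent is at most $\Lambda t+1$. Cauchy's formula yields

$$\|\partial_t^ne^{t\mathcal A_\varphi}\|\le e\,n!\,\omega_*^n\,e^{\Lambda t}. \tag{B6}$$

Now take the layers $Y_i$ of Sec. III B. Let $\varphi$ be $q$ times the distance from layer 2, capped at $qd$. Then $\varphi=0$ on layer 2 and $\varphi=qd$ on layer 1. Any matrix element of $e^{t\mathcal A}$, or of the resolvent, from layer 2 to layer 1 equals $e^{-qd}$ times the same matrix element for $\mathcal A_\varphi$.

The layers are disjoint, so $\mathsf b_s(Y_1,Y_2)=0$ in Eq. (A1). Inverting the Laplace transform gives

$$K_{12}(t)=-\partial_t^2(JY_1,e^{t\mathcal A}Y_2)+\partial_t(JY_1,e^{t\mathcal A}\mathcal LY_2)+\partial_t(J\mathcal LY_1,e^{t\mathcal A}Y_2)-(J\mathcal LY_1,e^{t\mathcal A}\mathcal LY_2).$$

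By Eq. (B6) with $q=d/(2D_*t)$, each matrix element vanishes with all its derivatives as $t\to0$. No delta functions arise at $t=0$. Applying Eq. (B6) to the four terms gives $|K_{12}|\le2eN_1N_2e^{\Lambda t-qd}$. With Eq. (10), this is Eq. (13).

The same argument applied to the resolvent gives, for fixed layers,

$$|Z_{12}(s)|\le\text{const}\times\frac{(1+|s|)^2\,e^{-qd}}{\mathrm{dist}(s,\mathcal P_q)}. \tag{B7}$$

## APPENDIX C: PARALLEL PLATES

### 1. Impedances

The driven fields depend only on $z$. They obey

$$\sigma_{zz}=\rho_0(\mu\,\partial_zv-\beta\theta),\qquad \rho_0sv=\partial_z\sigma_{zz},\qquad (s-D\partial_z^2)\theta=-\beta\,\partial_zv.$$

Consider a mode $\sigma_{zz}=\rho_0s\psi$ with $\psi''=\lambda^2\psi$. The first two equations give $v=\psi'$ and $\beta\theta=(\mu\lambda^2-s)\psi$. The third is then Eq. (18).

The weights (19) satisfy $\sum_lg_l(\mu\lambda_l^2-s)=0$. For a sum of the two modes, the isothermal condition therefore means $\psi_l\propto g_l$ at the wall. The insulating condition means $\psi_l'\propto g_l$ there.

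When both plates move outward, $\psi_l$ is even about the midplane, and $\psi_l'/\psi_l=\lambda_l\mathsf t_l$ at $z=L$. When they move in the same direction, $\psi_l$ is odd and the ratio is $\lambda_l/\mathsf t_l$. In the two cases, $A\sigma_{zz}/v$ at $z=L$ equals $Z_{11}+Z_{12}$ and $Z_{11}-Z_{12}$, respectively. This gives Eqs. (20) and (21). Coincident roots, and $\beta=0$, follow by continuity.

### 2. High and low frequencies

For large $|s|$ in the right half-plane, the roots $\lambda_l^2$ approach $s/\nu_L$ and $s/D$. The $g_l$ stay bounded, and $\sum_lg_l\lambda_l\simeq(s/\nu_L)^{1/2}$. Replacing $\mathsf t_l$ by 1 gives the single-wall impedance, and changes $Z_{11}$ by $O(|s|^{1/2}e^{-cL|s|^{1/2}})$ for some $c>0$.

The difference of the two kernels is therefore continuous. Being causal, it vanishes at $t=0$. Equation (22) then follows from Eq. (10).

For small $s$, Eqs. (18) and (19) give

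$$\lambda_1=\frac s{c_0}-\frac{\Gamma s^2}{c_0^3}+O(s^3),\qquad \lambda_2^2=\frac{c_0^2s}{c_T^2D}+O(s^2),\qquad g_2=O(s). \tag{C1}$$

They also give the exact sums

$$\sum_lg_l\lambda_l^2=\frac s\mu,\qquad \sum_lg_l\lambda_l^4=\frac{s(sD+\beta^2)}{\mu^2D},\qquad \sum_l\frac{g_l}{\lambda_l^2}=\frac{s\mu+\beta^2}{s^2}.$$

Expanding $\mathsf t_l$ in Eq. (20), we find $Z_{11}-Z_{12}=O(s)$ and

$$Z_{12}=\frac{\rho_0A}{L}\left[\frac{c_T^2}{s}+\nu_L+\frac{\beta^2L^2}{12D}\right]+O(s).$$

Since $\rho_0\beta^2/D=T\alpha^2B^2/\kappa$, this is Eq. (23). For Eq. (21), the bracket is $c_0^2/s+\nu_L$ instead.

### 3. Optimality of the exponent

Equation (18) is equivalent to $\det[s-M(\lambda)]=0$. Take $s>0$ and $\beta\ne0$. Both roots are then real, with $\lambda_1^2<s/\mu<\lambda_2^2$, so that $0<g_1<1$. The smaller root satisfies $\Lambda(\lambda_1)=s$. Equations (20) and (21) give

$$Z_{12}(s)\simeq b(s)\,e^{-\lambda_1L}\qquad(L\to\infty),\qquad b(s)>0. \tag{C2}$$

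The same holds for $\beta=0$, with $\theta$ dropped from $M$.

Suppose that, for some $q>0$, Eq. (13) held beyond a fixed time with $\Lambda'<\Lambda(q)$ in the exponent. We allow any prefactor polynomial in $t$ and $L$. Choose $s>0$ with $\Lambda'<s<\Lambda(q)$.

The late times would contribute at most a polynomial in $L$ times $e^{-qL}$ to $Z_{12}(s)$. The early times contribute $O(e^{-qL})$, by Eq. (13) with $q$ replaced by $q+(D_*t)^{-1/2}$. Since $\lambda_1(s)<q$, this contradicts Eq. (C2).

### 4. Comparison with Ref. [6]

For $\beta=0$ we have $\lambda^2=s/\mu$ and $Z_{12}=\rho_0As/[\lambda\sinh(\lambda L)]$. The laterally averaged noisy stress obeys $\partial_z^2\sigma_{zz}=\lambda^2(\sigma_{zz}-S_{zz})$, with $\partial_z\sigma_{zz}=0$ on the plates. Hence

$$\sigma_{zz}(0)=\int_0^Ldz\,\frac{\lambda\cosh[\lambda(L-z)]}{\sinh(\lambda L)}\,S_{zz}(z). \tag{C3}$$

The corresponding kernel in Ref. [6] contains an additional $-\delta(z)$. It belongs to $\sigma_{zz}-S_{zz}$, because the cross-correlation of $\mathbf S$ with the hydrodynamic fields is set to zero there. The extra term adds

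$$-4k_BT\rho_0\nu_LA\;\mathrm{Re}\,\frac{\lambda}{\sinh(\lambda L)} \tag{C4}$$

to the cross-plate spectrum. It appears as the terms $-4\ell_\pm$ in the integrals $\mathcal W_m(0,L)$ of that paper.

At $\omega=0$, the term (C4) reverses the sign of the spectrum. The correct sign is evident from Eq. (C3), since for $\lambda\to0$ both plates feel the same layer average of $S_{zz}$.

The function $\lambda/\sinh(\lambda L)$ is analytic and rapidly decaying for $\mathrm{Re}\,s\ge0$. The term (C4) thus integrates to zero over all frequencies, which is why the large-$L$ equal-time law of Ref. [6] is correct. The cutoff-dependent values reported at small $L$ arise when the integral is truncated before the spectrum has decayed.

## APPENDIX D: SOUND PULSES AT LARGE SEPARATION

We write $R$ for the separation in both geometries and invert the Laplace transform along $s=(1+iy)/\Delta$:

$$K_{12}(t)=\int\frac{dy}{2\pi\Delta}\,e^{st}Z_{12}(s). \tag{D1}$$

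Recall that $\Delta\propto R^{1/2}$. We use units with $c_0=\Gamma=1$ inside estimates. The symbol $\lesssim$ hides constants independent of $R$ and $y$.

### 1. The range $|y|>\ln R$

Put $\omega=y/\Delta$ and $\vartheta=\omega^2/(1+|\omega|^{3/2})$. In Eq. (B7) take $d=R-O(1)$ and $q=1/(c_0\Delta)+\epsilon\vartheta$, with $0<\epsilon\le1$. Then $m^2\lesssim1+|\omega|$, and Eq. (12) gives

$$\Lambda(q)-\mathrm{Re}\,s\le c_0\epsilon\vartheta+D_*q^2\lesssim\big[\epsilon+(\ln R)^{-2}\big]\frac{\omega^2}{1+|\omega|}.$$

For small fixed $\epsilon$ and large $R$, this is at most $\omega^2/(32m^2)$. Every point $w\in\mathcal P_q$ then has either $|\mathrm{Im}\,w|\le|\omega|/2$ or $\mathrm{Re}\,w\le\mathrm{Re}\,s-\omega^2/(32m^2)$. It follows that $\mathrm{dist}(s,\mathcal P_q)\gtrsim\Delta^{-2}$, and

$$|e^{st}Z_{12}|\lesssim\Delta^2(1+|s|)^2e^{-\epsilon\vartheta d}.$$

We have $\vartheta d\gtrsim y^2$ for $|\omega|\le1$, and $\vartheta d\gtrsim R|\omega|^{1/2}$ otherwise. This range therefore contributes less than any power of $1/R$.

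In the rest of this Appendix, $|y|\le\ln R$ and all estimates are uniform in $y$. Equation (C1) gives

$$st-\lambda_1R=(1+iy)\tau+\tfrac12(1+iy)^2+o(1). \tag{D2}$$

The thermal root and the shear root $(s/\nu)^{1/2}$ have real parts $\gtrsim\Delta^{-1/2}$. They contribute terms of order $e^{-cR^{3/4}}$. These are negligible, because $|e^{st}|=e^{O(R^{1/2})}$.

### 2. Plates

Equations (20), (21) and (C1) give

$$Z_{12}=2\rho_0c_0A\,e^{-\lambda_1L}\big[1+O(|s|^{1/2})\big].$$

We insert this in Eq. (D1) and use

$$\int\frac{dy}{2\pi}\,e^{(1+iy)\tau+(1+iy)^2/2}=\frac{e^{-\tau^2/2}}{\sqrt{2\pi}}. \tag{D3}$$

The result is Eq. (25). The constant term in Eq. (10) is $O(1/L)$ and does not affect it.

### 3. Two bodies

*One body.* Let $X_j$ now denote the response to body $j$ alone, moving with velocity $\mathbf e_je^{st}$. Continue it into the body as $(0,\mathbf e_j,0)$. The source $f_j=(s-\mathcal L)X_j$, computed in all space, is supported in the closed body and has no $r$ component.

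Let $(\mathbf v^0,p^0)$ be the steady Stokes flow with the same boundary velocity. It has $\mathbf v^0=O(|\mathbf x|^{-1})$ and $\nabla\mathbf v^0,\,p^0=O(|\mathbf x|^{-2})$. It carries no net flux, so it can be cut off at radius $\varrho=\Delta^{1/2}$ to a divergence-free field $\mathbf W$ with [20]

$$\int|\mathbf W|^2\lesssim\varrho,\qquad \int|\nabla(\mathbf W-\mathbf v^0)|^2\lesssim\varrho^{-1}.$$

Put $Y=(0,\mathbf W,0)$ and $X'=X_j-Y$, and let $E=\mathcal E(X',\bar X')$. Testing the equation for $X_j$ with $\bar X'$, and using the Stokes equation, gives

$$\frac{\|X'\|^2}{\Delta}+E=-\mathrm{Re}\left[s(Y,\bar X')+\int\boldsymbol\Sigma[\mathbf W-\mathbf v^0]:\nabla\bar{\mathbf v}'+\int p^0\,\nabla\cdot\bar{\mathbf v}'\right].$$

Since $\nabla\cdot\mathbf v'=-sr'/c_T$, the right side is $\lesssim|s|\varrho^{1/2}\|X'\|+\varrho^{-1/2}E^{1/2}$. Young's inequality then yields

$$\frac{\|X'\|^2}{\Delta}+E\lesssim\frac{1+y^2}{\Delta^{1/2}}. \tag{D4}$$

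Now evaluate $(f_j,X'')=s(X_j,X'')+\mathsf a(X_j,X'')$ on test fields with fixed compact support and $r''=0$. Equation (D4) has three consequences.

- In general, $|(f_j,X'')|\lesssim\Delta^{1/4}\ln R\,\|X''\|_{H^1}$.
- If $\theta''=0$ and $\mathbf v''$ is divergence-free and equal to a constant $\mathbf e$ near the body, the pressure drops out. Then $(f_j,X'')\to\int\boldsymbol\Sigma[\mathbf v^0]:\nabla\mathbf v''=\mathbf e\cdot\boldsymbol\Xi_j\mathbf e_j$.
- If $\mathbf v''=0$ and $\theta''=1$ near the body, then $(f_j,X'')\to0$. Here we use Hardy's inequality to control $\theta$ locally by $\nabla\theta$.

Thus $f_j$ has total force $\boldsymbol\Xi_j\mathbf e_j+o(1)$ and total heat source $o(1)$.

*Propagation.* We have $X_j=G*f_j$, where $G$ is the free-space Green function. Define

$$\mathcal N=(s+\mu k^2)(s+Dk^2)+\beta^2k^2=\mu D(k^2+\lambda_1^2)(k^2+\lambda_2^2).$$

The Fourier components of $G$ are

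$$G_{vv}=\frac{\mathbf 1-\hat{\mathbf k}\hat{\mathbf k}}{s+\nu k^2}+\frac{s+Dk^2}{\mathcal N}\,\hat{\mathbf k}\hat{\mathbf k},\qquad G_{v\theta}=G_{\theta v}=-\frac{i\beta\mathbf k}{\mathcal N},\qquad G_{\theta\theta}=\frac{s+\mu k^2}{\mathcal N}.$$

The poles at $k^2=0$ cancel. Let $\mathcal Y=e^{-\lambda_1|\mathbf x|}/(4\pi|\mathbf x|)$ and $\mathcal N'=\mu D(\lambda_2^2-\lambda_1^2)=c_0^2+O(s)$. Apart from the negligible shear and thermal waves,

$$G_{vv}=\frac{s-D\lambda_1^2}{\mathcal N'\lambda_1^2}\,\nabla\nabla\mathcal Y,\qquad G_{v\theta}=-\frac{\beta\,\nabla\mathcal Y}{\mathcal N'},\qquad G_{\theta\theta}=\frac{s-\mu\lambda_1^2}{\mathcal N'}\,\mathcal Y.$$

At $\mathbf x=R\hat{\mathbf R}$ all three are $O(s\mathcal Y)$, and $G_{vv}=(s/c_0^2)\,\mathcal Y\,[\hat{\mathbf R}\hat{\mathbf R}+o(1)]$. Their first and second derivatives are $O(s^2\mathcal Y)$.

By the first consequence of Eq. (D4), the variation of $G$ across the bodies produces an error $O(|s|\Delta^{1/2}\ln^2R)=o(1)$ relative to $s\mathcal Y$. Therefore

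$$I\equiv(Jf_1,G*f_2)=\frac{s\,e^{-\lambda_1R}}{4\pi\rho_0c_0^2R}\Big[(\mathbf e_1\cdot\boldsymbol\Xi_1\hat{\mathbf R})(\mathbf e_2\cdot\boldsymbol\Xi_2\hat{\mathbf R})+o(1)\Big]. \tag{D5}$$

*Multiple scattering.* Let $\chi_j$ be smooth cutoffs of fixed size, equal to 1 near body $j$. In Eq. (A1) take $Y_1=(1-\chi_2)X_1$ and $Y_2=(1-\chi_1)X_2$. These fields satisfy the two-body boundary conditions.

The integral in $\mathsf b_s(Y_1,Y_2)$ can be extended to all space, because one factor vanishes inside each body. In all space, $\mathsf b_s(X_j,X')=(Jf_j,X')$. Hence

$$\mathsf b_s(Y_1,Y_2)=\mathsf b_s(X_1,X_2)-\mathsf b_s(X_1,\chi_1X_2)-\mathsf b_s(\chi_2X_1,X_2)=I-I-I=-I.$$

The residual $h_1=[\mathcal L,\chi_2]X_1$ is supported near body 2, and $h_2$ near body 1. Each has norm at most a power of $R$ times $e^{-R/(c_0\Delta)}$. Also, $\|(s-\mathcal A)^{-1}\|\le\Delta$ and $|e^{st}|=e^{R/(c_0\Delta)+\tau}$. The last term of Eq. (A1) therefore contributes to Eq. (D1) at most a power of $R$ times $e^{-R/(c_0\Delta)}$, which is negligible.

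We may thus put $Z_{12}=-I$ in Eq. (D1). The factor $s$ in Eq. (D5) acts on Eq. (D3) as $\Delta^{-1}\partial_\tau$, so that

$$K_{12}(t)=\frac{1}{4\pi\rho_0c_0^2R\Delta^2}\left[(\mathbf e_1\cdot\boldsymbol\Xi_1\hat{\mathbf R})(\mathbf e_2\cdot\boldsymbol\Xi_2\hat{\mathbf R})\,\frac{\tau e^{-\tau^2/2}}{\sqrt{2\pi}}+o(1)\right].$$

With $\Delta^2=2\Gamma R/c_0^3$, this is Eq. (26).
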